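\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{An Erd\H{o}s-Tur\'an law for every paintbox permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A coherent sequence of exchangeable random permutations is governed by the limiting frequencies of its cycles. We prove that, given the frequencies, the logarithm of the order is asymptotically normal whenever infinitely many of them are positive. No regularity of any kind is assumed. The fluctuations come from the common divisors of the cycle lengths, and the proof combines a martingale method with an exponential sum estimate. We compute the mean and the variance for rapidly decreasing frequencies, and we find the limit law for the Ewens-Pitman permutations with $0<\alpha<1$. For these, the leading term of the centering suffices if and only if the Riemann hypothesis is true.
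\end{abstract}

\section{Introduction}
The order $O_n$ of a permutation $\Pi_n$ of $[n]:=\{1,\dots,n\}$ is the least common multiple of its cycle lengths. Erd\H{o}s and Tur\'an \cite{ET} discovered that $\log O_n$ is asymptotically normal when $\Pi_n$ is uniform. For Ewens' permutations with parameter $\theta$, which include the uniform ones at $\theta=1$, Arratia and Tavar\'e \cite{AT} obtained
\begin{equation}\label{et}
\frac{\log O_n-(\theta/2)\log^2n}{\sqrt{(\theta/3)\log^3n}}\ \dod\ \mathcal N(0,1),\qquad n\to\infty.
\end{equation}
Gnedin, Iksanov and Marynych \cite{GIM} extended this to permutations whose cycle frequencies come from stick-breaking, and proposed to study $O_n$ for other exchangeable partitions. Permutations with cycle weights were treated by Storm and Zeindler \cite{SZ}.

These works replace $O_n$ by the product $T_n$ of the cycle lengths. For general exchangeable partitions this step fails. With geometric frequencies the fluctuations of $\log T_n$ are bounded, while those of $\log O_n$ will be seen to diverge. With frequencies of power decay the two logarithms need not have the same order of growth.

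In this paper we treat all coherent exchangeable permutations with infinitely many positive frequencies. We show that $\log O_n$ obeys the central limit theorem for \emph{every} fixed sequence of frequencies. Thus any non-normal behaviour is due to the randomness of the frequencies alone. The absence of conditions is special to the order. The number of cycles, for instance, is asymptotically normal only when its variance diverges, which for geometric frequencies it does not; see \cite{Karlin,GHP}.

The closest results concern the least common multiple of a random subset of $[n]$ \cite{CRSZ,AKM} and of independent uniform integers \cite{BIM}. From \cite{BIM} we take the idea of counting large prime divisors with multiplicity and studying them through the small ones. Our setting has two further difficulties. The lengths can cluster in an arbitrary way, so that the dependence is not negligible and there is no general asymptotic formula for the variance. Also, a cycle of expected length $\lambda$ is spread over only about $\sqrt\lambda$ integers, a range in which the distribution of primes is unknown. We bound the fluctuations of a quadratic variation by a part of the variance itself, and we obtain the necessary arithmetic from a bilinear estimate.

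Section \ref{Perm} describes the model and Section \ref{Main} states the results. In Section \ref{approx} we approximate the logarithm of the order by a simpler functional. Section \ref{weak} proves the central limit theorem for this functional and then the main results. Estimates for a single Poisson variable, including the bilinear one, are placed in the Appendix.

\section{Permutations derived from a paintbox}\label{Perm}

\paragraph{The construction} Fix \emph{frequencies} $P_1\ge P_2\ge\dots\ge0$ with $P_0:=1-\sum_{j\ge1}P_j\ge0$. Balls $1,\dots,n$ are thrown independently, each falling in box $j\ge0$ with probability $P_j$. The balls in box $0$ become fixed points. Those in each box $j\ge1$ are arranged in a cycle, uniformly at random. If $N_j$ is the number of balls in box $j$, then
$$O_n=\lcm\{N_j:\ j\ge1,\ N_j>0\}.$$

A sequence $(\Pi_n)$ is \emph{exchangeable} if each $\Pi_n$ has a conjugation-invariant law, and \emph{coherent} if $\Pi_n$ results from deleting $n+1$ from its cycle in $\Pi_{n+1}$. By Kingman's theorem \cite{CSP}, every such sequence arises from this construction with possibly random frequencies. The ergodic sequences are those with deterministic frequencies.

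\paragraph{Poissonization} Put $\lambda_j:=nP_j$ and let the $X_j$ be independent Poisson variables with means $\lambda_j$. Then $(N_j)_{j\ge0}$ is distributed as $(X_j)_{j\ge0}$ given $\sum_jX_j=n$. Let $A$ be a set of boxes of total frequency $a<1$. The law of $(N_j)_{j\in A}$ has a density with respect to that of $(X_j)_{j\in A}$, which by Stirling's formula is at most
\begin{equation}\label{dens}
\frac{\max_r\mmp\{{\rm Poisson}(n(1-a))=r\}}{\mmp\{{\rm Poisson}(n)=n\}}=(1-a)^{-1/2}+o(1).
\end{equation}
From now on box indices are positive.

\paragraph{Arithmetic notation} The letter $p$ stands for a prime, $q$ and $q'$ for prime powers, and $\Lambda$ for the von Mangoldt function. We write $d\mid x$ only when $x$ is a \emph{positive} multiple of $d$. Thus $\log^+x=\sum_{q\mid x}\Lambda(q)$ for integers $x\geq 0$, and the Poissonized version of $\log O_n$ is
$$L:=\sum_q\Lambda(q)1\{q\mid X_j\text{ for some }j\}.$$
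We use freely the estimates $\sum_{q\le x}\Lambda(q)=O(x)$, $\sum_{q\le x}\Lambda(q)/q=\log x+O(1)$ and $\sum_{p\le x}p^{-1}\log^2p=\frac12\log^2x+O(\log x)$.

\section{Main results}\label{Main}

Our principal result is the following.

\begin{thm}\label{main}
For any deterministic frequencies with $P_j>0$ for all $j\ge1$, we have $\Var\log O_n\to\infty$ and
$$\frac{\log O_n-\me\log O_n}{\sqrt{\Var\log O_n}}\ \dod\ \mathcal N(0,1),\qquad n\to\infty.$$
Moreover, $\Var\log O_n\sim\Var L$ and $\me\log O_n-\me L=o(\sqrt{\Var L})$.
\end{thm}

Conditioning gives a statement for every coherent exchangeable sequence having almost surely infinitely many positive frequencies $P=(P_j)$:
$$\bigg(P,\ \frac{\log O_n-\me(\log O_n|P)}{\sqrt{\Var(\log O_n|P)}}\bigg)\ \dod\ (P,\mathcal N),$$
where $\mathcal N$ is standard normal and independent of $P$. The hypothesis cannot be dropped. If $P_0,P_1,P_2>0$ and $P_3=0$, then $\log O_n-\log(n^2P_1P_2)$ behaves like $-\log\gcd(N_1,N_2)$, whose limit law is discrete and nondegenerate.

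The other two theorems make the constants explicit in two opposite regimes. Put $\nu(x):=\#\{j\ge1:P_j\ge e^{-x}\}$.

\begin{thm}\label{slow}
Suppose in addition that $\nu$ is regularly varying at $\infty$, with any finite index, and let $k_n:=\nu(\log n)$. Then
$$\me\log O_n=\int_0^{\log n}\nu(x)\,{\rm d}x-(1+o(1))\,k_n\log k_n,\qquad \Var\log O_n\sim\tfrac12k_n\log^2k_n.$$
\end{thm}

\paragraph{Example: Ewens' permutations} Here $\nu(x)\sim\theta x$ almost surely. Given the frequencies, $\log O_n$ is therefore asymptotically normal with variance $(\theta/2)\log n\,(\log\log n)^2$. The much larger fluctuations in \eqref{et} are those of the integral in Theorem \ref{slow}, which is the functional analysed in \cite{GIM}. In general, for random frequencies with $\nu$ almost surely regularly varying, any limit theorem for this integral on a scale of larger order than $k_n\log k_n$ passes to $\log O_n$.

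\medskip
Next let the frequencies have the Poisson-Dirichlet law ${\rm PD}(\alpha,\theta)$ with $0<\alpha<1$ and $\theta>-\alpha$. This gives the \emph{Ewens-Pitman permutations}; see \cite{CSP}, and \cite{GW} for their linear statistics. The number of cycles divided by $n^\alpha$ converges almost surely to a variable $S$, which has a continuous positive density on $(0,\infty)$. Set $\beta:=1+\alpha$, $c_\alpha:=\Gamma(\alpha/\beta)$ and
$$M_n:=\bigg(\frac{\alpha\zeta(\beta)}{\Gamma(1-\alpha)}\,Sn^\alpha\bigg)^{1/\beta},\qquad \Psi(x):=\sum_q\Lambda(q)\big(1-e^{-(x/q)^\beta}\big).$$

\begin{thm}\label{ep}
For the Ewens-Pitman permutations:
\begin{itemize}
\item[\rm(a)] $\log O_n/M_n\to c_\alpha$ in probability, and
\begin{equation}\label{epclt}
\frac{\log O_n-\Psi(M_n)}{\sqrt{(2^{1/\beta}-1)c_\alpha M_n\log M_n}}\ \dod\ \mathcal N(0,1),
\end{equation}
the limit being independent of $S$.
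\item[\rm(b)] Relation \eqref{epclt} holds with $c_\alpha M_n$ in place of $\Psi(M_n)$ if and only if the Riemann hypothesis is true.
\end{itemize}
\end{thm}

In particular $n^{-\alpha/(1+\alpha)}\log O_n$ has a nondegenerate limit. Part (b) is reminiscent of the link between the zeros of $\zeta$ and the \emph{maximal} order of a permutation \cite{MNR}.

\section{Approximation of the logarithm of the order}\label{approx}

In this section and in Subsection \ref{mart} the assumptions of Theorem \ref{main} are in force and $n$ is large. The notation $\ll$ means an inequality up to a constant factor, which is absolute unless $j$ is said to be fixed.

Let $h$ be the least positive integer with $\sum_j\mmp\{X_j>h\}\le h$. Since infinitely many frequencies are positive, $h\to\infty$. By minimality,
\begin{equation}\label{h}
h-1<\sum_j\mmp\{X_j\ge h\}\le n/h,
\end{equation}
so that $h\le\sqrt n+1$. Put
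$$\ell:=\log h,\qquad y:=h^{1/3},\qquad z:=h^{12},\qquad \cQ:=\{q:\ y<q\le z\}.$$
Call box $j$ \emph{large} if $\lambda_j>z^{10}$ and \emph{small} otherwise. Let $X_j^*:=X_j$ for large boxes and $X_j^*:=X_j1\{X_j\le z^{11}\}$ for small ones. Define
$$\chi_{jq}:=1\{q\mid X_j^*\},\quad \pi_{jq}:=\me\chi_{jq},\quad D_q:=\sum_j\chi_{jq},\quad\mu_q:=\me D_q,$$
$$\xi_j:=\sum_{q>z}\Lambda(q)\chi_{jq}-1\{j\text{ large}\}\log\lambda_j,\qquad L^*:=\sum_{q\in\cQ}\Lambda(q)1\{D_q>0\}+\sum_j\xi_j.$$
By Lemma \ref{poi}(a), $\pi_{jq}\le\varepsilon:=Ch^{-1/6}\le1/2$ for all $j$ and all $q\in\cQ$. We also need
$$G_j:=\sum_{q\le z}\Lambda(q)1\{q\mid X_j\},\qquad Y_{ij}:=\sum_{q>z}\Lambda(q)1\{q\mid X_i,\ q\mid X_j\},\qquad Y:=\sum_{i<j}Y_{ij}.$$

\begin{lemma}\label{appr}
$\|Y\|_2\ll1$ and $\Var(L-L^*)\ll1$.
\end{lemma}
\begin{proof}
Let $H:=\{j:X_j>h\}$. Its size is a sum of independent indicators with mean at most $h$, so $\me|H|^4\ll h^4$. Only pairs in $H$ contribute to $Y$. Given $H$, the $X_j$ with $j\in H$ are independent and conditioned to exceed $h$. Expand $Y_{ij}^2$ and collect the pairs $q,q'$ with $\lcm(q,q')=d$; their total weight is at most $\log^2d$. Lemma \ref{poi}(d) and the Cauchy-Schwarz inequality then give $\me(Y_{ij}^2|H)\ll z^{-1/3}$. Hence $\me Y^2\ll h^4z^{-1/3}=1$.

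Up to an additive constant, $L-L^*$ is bounded in absolute value by
$$\sum_{q\le y}\Lambda(q)1\{q\text{ divides no }X_j\}+\sum_{j\text{ small}}1\{X_j>z^{11}\}\log X_j+Y.$$
The last term accounts for counting $q>z$ with multiplicity, since $(m-1)^+\le\binom m2$. By \eqref{h} and Lemma \ref{poi}(b), each event in the first sum has probability at most $e^{-(h-1)/(2y)}$. The second sum has $L^2$ norm $\ll h2^{-z}$, by conditioning on $H$ and Lemma \ref{poi}(c).
\end{proof}

Put $R_j:=11\log z$ for small boxes and $R_j:=|\log^+X_j-\log\lambda_j|+G_j$ for large ones. For a large box $\xi_j=\log^+X_j-\log\lambda_j-G_j$. Thus for every box and any $c_q\in[0,1]$,
\begin{equation}\label{dom}
\Big|\xi_j+\sum_{q\in\cQ}c_q\Lambda(q)\chi_{jq}\Big|\le R_j,\qquad\sum_{q\le z}\Lambda(q)\chi_{jq}\le R_j.
\end{equation}

\begin{lemma}\label{mom}
{\rm(a)} For all $j$ and $q\le z$, $\me R_j^4\ll\ell^4$ and $\me R_j\chi_{jq}\ll\ell\pi_{jq}$.

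\noindent{\rm(b)} For a large box $j$ and any $c_q\in[0,1]$,
$$\Var\Big(\log^+X_j-\sum_{q\le z}c_q\Lambda(q)\chi_{jq}\Big)=\sum_{p\le z}c_p^2\,\frac{\log^2p}p+O(1).$$
\end{lemma}
\begin{proof}
Part (a) is trivial for small boxes, so let $j$ be large. By Lemma \ref{poi}(a,e),
$$\mmp\{d\mid X_j\}=1/d+O(z^{-5}),\qquad\|\log^+X_j-\log\lambda_j\|_4\ll z^{-5}.$$
For $d\le z^3$, separating the divisors of $d$ from the other $q$ gives
$$\sum_{q\le z}\frac{\Lambda(q)}{\lcm(d,q)}\le\frac1d\Big(\log d+\sum_{q\le z}\frac{\Lambda(q)}q\Big)\ll\frac\ell d.$$
One application yields $\me G_j\chi_{jq}\ll\ell/q$, and four yield $\me G_j^4\ll\ell^4$. This proves (a).

In (b), the term $\log^+X_j$ changes the variance by $o(1)$. Coprime pairs $q,q'$ contribute $O(z^2z^{-5})$. Pairs of powers of one prime, not both equal to that prime, contribute $\ll\sum_p\sum_{m\ge2}mp^{-m}\log^2p\ll1$. The pairs $q=q'=p$ give the main term.
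\end{proof}

\section{Weak convergence of $\log O_n$}\label{weak}

\subsection{Results for the martingale}\label{mart}

We reveal the boxes one by one, writing $\cF_j:=\sigma(X_1,\dots,X_j)$. For $q\in\cQ$ let
$$Z_{jq}:=\prod_{i<j}(1-\chi_{iq}),\quad a_{jq}:=\me Z_{jq},\quad b_{jq}:=\prod_{i>j}(1-\pi_{iq}),\quad u_{jq}:=\sum_{i>j}\pi_{iq},$$
$$\gamma_q:=\mmp\{D_q=0\}=a_{jq}(1-\pi_{jq})b_{jq},\qquad s_q:=\sum_j\pi_{jq}u_{jq}\le\mu_q^2.$$
Note that $a_{jq}b_{jq}\le2\gamma_q$, and that
\begin{equation}\label{two}
\min(1,s_q)\ll\mmp\{D_q\ge2\}.
\end{equation}
Indeed, $\mmp\{D_q=2\}\ge s_qe^{-2\mu_q}$ settles the case $\mu_q\le4$, and Chebyshev's inequality settles the case $\mu_q>4$.

A subscript $j$ on $\me$, $\Var$ or $\Cov$ means integration over $X_j$ only. The martingale $\me(L^*|\cF_j)$ has increments $d_j=F_j-\me_jF_j$, where
$$F_j:=\xi_j+\sum_{q\in\cQ}\Lambda(q)Z_{jq}b_{jq}\chi_{jq}.$$
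Put $v_j:=\Var_jF_j$, $V:=\sum_jv_j$ and $\sigma^2:=\Var L^*=\me V$. There are finitely many large boxes, and $v_j\ll\ell^2\mmp\{X_j>0\}$ for small ones, so $V$ is bounded for each $n$. Let $\bar F_j$ be $F_j$ with $a_{jq}$ in place of $Z_{jq}$. As the $Z_{jq}$ are independent of $X_j$,
\begin{equation}\label{split}
\me v_j=\Var\bar F_j+\sum_{q,q'\in\cQ}\Lambda(q)\Lambda(q')b_{jq}b_{jq'}\Cov(Z_{jq},Z_{jq'})\Cov(\chi_{jq},\chi_{jq'}).
\end{equation}
The double sum equals $\me\Var_j(F_j-\bar F_j)$, so it is nonnegative. Each of the two parts of \eqref{split} gives a lower bound for $\sigma^2$.

\begin{lemma}\label{low1}
The number of large boxes is $\ll\sigma^2/\ell^2$, and $\sigma/\ell\to\infty$.
\end{lemma}
\begin{proof}
Up to an additive constant,
$$\bar F_j=\log^+X_j^*-\sum_{q\le z}c_q\Lambda(q)\chi_{jq},$$
where $c_q=1$ for $q\le y$ and $c_q=1-a_{jq}b_{jq}\le\mu_q$ for $q\in\cQ$. If $j$ is large, Lemma \ref{mom}(b) gives $\Var\bar F_j\ge\ell^2/20$. This proves the first claim.

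For the second claim it is enough to find an absolute $c>0$ such that, for each fixed $j$, $\Var\bar F_j\ge c\ell^2$ for all sufficiently large $n$. So fix $j$, and consider those $n$ for which the box is small. With $\lambda:=nP_j$ we have $h\le\lambda\le h^{120}$, and hence $y\ge\lambda^{1/360}$. By Lemma \ref{poi}(c,e),
$$\bar F_j=\log\lambda-g_0-g_1+o(1)\quad\text{in }L^2,$$
where $g_0$ and $g_1$ are the parts of $\sum_{q\le z}c_q\Lambda(q)1\{q\mid X_j\}$ with $q\le Q_0$ and $q>Q_0$ respectively, and $Q_0:=\sqrt\lambda/\log^{10}\lambda$.

Let $Q_1:=\sqrt{\lambda\log\lambda}$, which exceeds $y$. Since $x^{-1}\log x$ decreases for $x\ge e$,
$$\sum_{q>Q_1}\Lambda(q)\mu_q\le\sum_i\me\big(1\{X_i>Q_1\}\log X_i\big)\le\frac{n\log Q_1}{Q_1}.$$
Lemma \ref{poi}(a) now gives
$$\me g_1\ll\sum_{Q_0<q\le Q_1}\Lambda(q)\Big(\frac1q+\frac1{\sqrt\lambda}\Big)+\frac{n\log Q_1}{Q_1\sqrt\lambda}\ll\frac{\sqrt{\log\lambda}}{P_j}.$$
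As $0\le g_1\le\log^+X_j$, it follows that $\me g_1^2=o(\log^2\lambda)$. On the other hand, Lemma \ref{arith} with $\eta=1/360$ gives $\Var g_0\ge(\eta^2/2-o(1))\log^2\lambda$. Hence $\Var\bar F_j\ge\eta^2\ell^2/3$ for large $n$.
\end{proof}

The second lower bound involves the following sum, in which $q=q'$ is allowed:
$$\Theta:=\sum_{q,q'\in\cQ,\ q\mid q'}\Lambda(q)^2\gamma_q\,\mmp\{D_{q'}\ge2\}.$$

\begin{lemma}\label{low2}
$\Theta\ll\sigma^2$.
\end{lemma}
\begin{proof}
We sum the double sum in \eqref{split} over $j$. If $q\mid q'$, then
$$\Cov(Z_{jq},Z_{jq'})=a_{jq}(1-a_{jq'}),\qquad\Cov(\chi_{jq},\chi_{jq'})=\pi_{jq'}(1-\pi_{jq}).$$
The corresponding term is $\Lambda(q)^2\gamma_q(1-a_{jq'})\pi_{jq'}b_{jq'}$. Its last three factors form the probability that $j$ is the last, but not the only, index with $\chi_{jq'}=1$. Hence the pairs of powers of a common prime contribute at least $\Theta$.

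Now let $q,q'$ be coprime. Put $\pi_i(q,q'):=\me\chi_{iq}\chi_{iq'}$ and $\kappa:=\Cov(Z_{jq},Z_{jq'})$. Then $\kappa$ is the difference of the products over $i<j$ of $\me(1-\chi_{iq})(1-\chi_{iq'})$ and of $(1-\pi_{iq})(1-\pi_{iq'})$. Both $i$th factors lie in $[0,1-\pi_{iq}]$, and they differ by $\pi_i(q,q')-\pi_{iq}\pi_{iq'}$. Telescoping gives
$$-2a_{jq}\sum_{i<j}\pi_{iq}\pi_{iq'}\le\kappa\le2a_{jq}\sum_{i<j}\pi_i(q,q').$$
Consequently
$$\kappa\Cov(\chi_{jq},\chi_{jq'})\ge-2\varepsilon a_{jq}\sum_{i<j}\big(\pi_{iq}\pi_j(q,q')+\pi_i(q,q')\pi_{jq}\big).$$
By \eqref{dom} and Lemma \ref{mom}(a), $\sum_{q'\in\cQ}\Lambda(q')\pi_i(q,q')\ll\ell\pi_{iq}$. So the coprime pairs contribute at least $-C\varepsilon\ell\sum_{q\in\cQ}\Lambda(q)\gamma_qs_q$.

If $\mu_q\le20\ell$, then $s_q\ll\ell^2\mmp\{D_q\ge2\}$ by \eqref{two}. Since $\Lambda(q)\ll\Lambda(q)^2$, these $q$ cost $O(\varepsilon\ell^3\Theta)=o(\Theta)$. If $\mu_q>20\ell$, then $\gamma_qs_q\le\mu_q^2e^{-\mu_q}\ll\ell^2h^{-20}$, and these $q$ cost $o(1)$ in total. Thus $\sigma^2\ge\Theta/2-1$, while $\sigma\to\infty$ by Lemma \ref{low1}.
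\end{proof}

The same quantity $\Theta$ controls the fluctuations of $V$.

\begin{lemma}\label{qv}
$\Var V\ll\ell^2\Theta$.
\end{lemma}
\begin{proof}
Let a superscript $(k)$ indicate that the factor $1-\chi_{kq}$ is omitted from every $Z_{jq}$ with $j>k$. Since $V^{(k)}$ does not depend on $X_k$, the martingale decomposition of $V$ gives
$$\Var V\le\sum_k\me\big[\me(V-V^{(k)}|\cF_k)^2\big].$$
For $j\le k$ we have $v_j=v_j^{(k)}$. For $j>k$,
$$F_j^{(k)}-F_j=\sum_{q\in\cQ}\Lambda(q)\chi_{kq}Z_{jq}^{(k)}b_{jq}\chi_{jq}.$$
Both $|F_j|$ and $|F_j^{(k)}|$ are at most $R_j$, so Lemma \ref{mom}(a) yields
$$|v_j^{(k)}-v_j|=\big|\Cov_j(F_j^{(k)}-F_j,\,F_j^{(k)}+F_j)\big|\ll\ell\sum_{q\in\cQ}\Lambda(q)\chi_{kq}Z_{jq}^{(k)}b_{jq}\pi_{jq}.$$
Moreover, $b_{jq}\me(Z_{jq}^{(k)}|\cF_k)=Z_{kq}b_{kq}/(1-\pi_{jq})$. Summing over $j>k$, we obtain
$$\Var V\ll\ell^2\sum_k\me A_k^2,\qquad A_k:=\sum_{q\in\cQ}\Lambda(q)\chi_{kq}Z_{kq}b_{kq}u_{kq}.$$

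Let $W_k$ be the number of primes having a power $q\in\cQ$ with $\chi_{kq}=1$. Each of them contributes more than $\log y$ to the second sum in \eqref{dom}, so $W_k\le3R_k/\ell$. Let $A_{kpm}$ be the part of $A_k$ where $q$ is a power of $p$ and $\lfloor u_{kq}\rfloor=m$. By the Cauchy-Schwarz inequality,
$$A_k^2\ll W_k\sum_{p}\sum_{m\ge0}(m+1)^2A_{kpm}^2.$$
If $q\mid q'$ both occur in $A_{kpm}$, then $\chi_{kq}\chi_{kq'}=\chi_{kq'}$, $Z_{kq}Z_{kq'}=Z_{kq}$, and both $u_{kq}$ and $m+1$ are at most $1+u_{kq'}$. Therefore
$$A_k^2\ll W_k\sum_{q\mid q'}\Lambda(q)^2\chi_{kq'}Z_{kq}b_{kq}b_{kq'}u_{kq'}(1+u_{kq'})^3.$$
Here $Z_{kq}$ is independent of $X_k$, $\me W_k\chi_{kq'}\ll\pi_{kq'}$ and $b_{kq'}\le e^{-u_{kq'}}$. Hence
$$\sum_k\me A_k^2\ll\sum_{q\mid q'}\Lambda(q)^2\gamma_q\sum_k\pi_{kq'}u_{kq'}e^{-u_{kq'}/2}.$$
The inner sum is at most $s_{q'}$. It is also $\ll\int_0^\infty e^{-u/4}\,{\rm d}u$, because $\pi_{kq'}=u_{k-1,q'}-u_{kq'}\le1$. An appeal to \eqref{two} finishes the proof.
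\end{proof}

\begin{thm}\label{be}
With $\Phi$ the standard normal distribution function,
$$\sup_x\big|\mmp\{L^*-\me L^*\le\sigma x\}-\Phi(x)\big|\ll(\ell/\sigma)^{2/5}\to0.$$
\end{thm}
\begin{proof}
The Heyde-Brown inequality \cite{HB,Hae} bounds the left-hand side by an absolute constant times
$$\Big(\sigma^{-4}\Big(\sum_j\me d_j^4+\Var V\Big)\Big)^{1/5}.$$
It is stated for finite sums and passes to the limit, as $V$ is bounded. For small boxes $|d_j|\ll\ell$, so $\me d_j^4\ll\ell^2\me v_j$. For large boxes $\me d_j^4\ll\ell^4$. By Lemma \ref{low1}, $\sum_j\me d_j^4\ll\ell^2\sigma^2$. By Lemmas \ref{low2} and \ref{qv}, $\Var V\ll\ell^2\sigma^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Theorem \ref{slow}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{appr} and Theorem \ref{be}, $\Var L\sim\sigma^2$ and $(L-\me L)/\sigma\dod\mathcal N(0,1)$. The order is not monotone in $n$, so we de-Poissonize by discarding the most frequent boxes, a device used for occupancy counts in \cite{BG}.

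Regard $L$, $G_j$ and $Y$ as functions of a sequence of counts $x=(x_j)$, so that $L(N)=\log O_n$. Fix $J$, and let $L_J(x)$ be defined as $L(x)$ but with the boxes $j>J$ only. Comparing the coefficients of $\Lambda(q)$, separately for $q\le z$ and $q>z$, we find
$$0\le L_J(x)+\sum_{j\le J}\log^+x_j-L(x)\le\sum_{j\le J}G_j(x)+Y(x).$$
For $x=X$ and fixed $j$, the variables $G_j$, $\log^+x_j-\log\lambda_j$ and $Y$ all have $L^2$ norm $O(\ell)$, by Lemmas \ref{appr}, \ref{mom} and \ref{poi}(e). For small boxes we use $G_j\le\log^+x_j$ here.

The same bounds hold for $x=N$ by \eqref{dens}. Indeed, the first two variables involve a single box, and $Y\le Y^{(1)}+Y^{(2)}+Y^{(3)}$, where $Y^{(i)}\le Y$ is the sum over the pairs that avoid box $i$. Put
$$U_J(x):=\sigma^{-1}\Big(L_J(x)+\sum_{j\le J}\log\lambda_j-\me L\Big).$$
Since $\sigma/\ell\to\infty$, we conclude that $(L(x)-\me L)/\sigma-U_J(x)\to0$ in $L^2$, both for $x=X$ and for $x=N$.

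In particular $U_J(X)\dod\mathcal N(0,1)$ and $\me U_J(X)^2\to1$. Now apply \eqref{dens} to the boxes $j>J$. With $\rho_J:=(1-\sum_{j>J}P_j)^{-1/2}$, every half-line $I$ satisfies
$$\limsup_n\mmp\{U_J(N)\in I\}\le\rho_J\,\mmp\{\mathcal N\in I\},\qquad\text{and}\qquad\limsup_n\me U_J(N)^2\le\rho_J.$$
Letting $J\to\infty$ shows that $(\log O_n-\me L)/\sigma\dod\mathcal N(0,1)$ and that its second moment has upper limit at most $1$. Its mean therefore tends to $0$ and, by Fatou's lemma, its second moment tends to $1$. All assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Write $t:=\log n$ and $k:=k_n$. By regular variation, $\nu(t+s)\sim k$ when $s=o(t)$, and $\nu(t+s)\le C(1+s)^Ck$ for $s\ge0$. By dominated convergence,
$$\sum_{\lambda_j<1}\lambda_j\le\sum_{i\ge0}e^{-i}\big(\nu(t+i+1)-k\big)=o(k).$$
So the expected number of nonempty boxes is at most $(1+o(1))k$. This gives $h\le(1+o(1))k$ and $\ell=o(t)$. It follows that the number $k'$ of large boxes satisfies $k'\sim k$, and hence $h\sim k$. The expected number of nonempty small boxes is $o(k)$.

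The small boxes thus contribute $o(k\ell^2)$ to $\sigma^2=\sum_j\me v_j$. For a large box, Lemma \ref{mom}(b) applied given $\cF_{j-1}$ shows that
$$\me v_j=\sum_{p\le z}\me(c_p^2)\,p^{-1}\log^2p+O(1),$$
where $c_p=1$ for $p\le y$ and $c_p=1-Z_{jp}b_{jp}$ otherwise. If $p\le k/\ell$, then $\me(1-c_p)\le e^{-(k'-1)/(2p)}\to0$, so these primes give $(\frac12+o(1))\ell^2$. The primes in $(k/\ell,k]$ give $o(\ell^2)$. For $p>k$ we use
$$\me c_p^2\le\mu_p\le2k/p+\sum_{i\text{ small}}\pi_{ip}.$$
The first term gives $O(\ell)$. For a small box, $X_i^*$ has $O(1)$ prime factors above $k$, so the second term gives $o(k)\cdot k^{-1}\log^2k$. Therefore $\sigma^2\sim\frac12k\log^2k$.

By Lemma \ref{poi}(e), deleting the small boxes changes $\me L$ by $o(k\ell)$. It also changes $\sum_j\log^+\lambda_j=\int_0^t\nu(x)\,{\rm d}x$ by $o(k\ell)$. After the deletion,
$$L=\sum_{j\text{ large}}\log^+X_j-\sum_q\Lambda(q)(D_q-1)^+.$$
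The expectation $\me(D_q-1)^+$ is $k'/q+O(1)$ for $q\le k$, and $O(k^2/q^2)$ for $k<q\le z$. The terms with $q>z$ add up to at most $Y$. So the last sum has mean $k'\log k+O(k)$. Theorem \ref{main} transfers both asymptotics to $\log O_n$.
\end{proof}

\subsection{Proof of Theorem \ref{ep}}

Constants here may depend on $\alpha$ and $\theta$. Let $(J_i)$ be a Poisson point process on $(0,\infty)$ with intensity $\alpha x^{-1-\alpha}/\Gamma(1-\alpha)$, and let $T:=\sum_iJ_i$. The ranked $J_i/T$ have the law ${\rm PD}(\alpha,0)$, with $S=T^{-\alpha}$, and ${\rm PD}(\alpha,\theta)$ is obtained by a change of measure with density proportional to $T^{-\theta}$; see \cite{CSP,PY}. Convergence jointly with $T$ to a limit independent of $T$ survives this change of measure. So for part (a) we may take $\theta=0$.

\paragraph{An independent model} For $t>0$, give box $i$ a Poisson number of balls with mean $tJ_i$, and let $\cL(t)$ be the logarithm of the least common multiple of the positive counts. The numbers of boxes with $r=1,2,\dots$ balls are independent Poisson variables with means
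$$w_r=\frac{t^\alpha\alpha\Gamma(r-\alpha)}{\Gamma(1-\alpha)r!}=\frac{(M/r)^\beta}{\zeta(\beta)}\big(1+O(1/r)\big),\qquad M=M(t):=\Big(\frac{\alpha\zeta(\beta)t^\alpha}{\Gamma(1-\alpha)}\Big)^{1/\beta}.$$
Also $w_r\asymp(M/r)^\beta$. With $m_q:=\sum_{r:\,q\mid r}w_r=(M/q)^\beta(1+O(1/q))$ we get
$$\me\cL(t)=\sum_q\Lambda(q)(1-e^{-m_q})=\Psi(M)+O(1),$$
since $\sum_qq^{-1}\Lambda(q)(M/q)^\beta e^{-c(M/q)^\beta}=O(1)$ for $c>0$.

Put $R:=M^{4/3}$, let $\mathcal P$ be the set of primes in $(M^{2/3},R]$, and let $\cL_0$ be the sum of $\log p$ over those $p\in\mathcal P$ which divide some count not exceeding $R$. An integer $r\le R$ has at most one prime factor in $\mathcal P$, so the summands of $\cL_0$ are independent. Let $m_p':=\sum_{r\le R,\,p\mid r}w_r$. Then $m_p'\asymp(M/p)^\beta$ on $\mathcal P$, and $m'_p\sim(M/p)^\beta$ when $p\asymp M$. By the prime number theorem,
$$\Var\cL_0=\sum_{p\in\mathcal P}(e^{-m_p'}-e^{-2m_p'})\log^2p\sim M\log M\int_0^\infty(e^{-x^{-\beta}}-e^{-2x^{-\beta}})\,{\rm d}x,$$
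and the integral equals $(2^{1/\beta}-1)c_\alpha$. The summands are $O(\log M)$, so $\cL_0$ is asymptotically normal.

The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} gives $\Var(\cL-\cL_0)\le\sum_rw_r\me\Delta_r^2$, where $\Delta_r$ is the change in $\cL-\cL_0$ caused by adding a count $r$. Always $|\Delta_r|\le\log r$. For $r\le R$ we have $\Delta_r=0$ unless one of the following occurs: some prime power $q\mid r$ outside $\mathcal P$ divides no count; or some $p\in\mathcal P$ with $p\mid r$ divides a count, but none up to $R$. Hence
$$\Var(\cL-\cL_0)\ll\sum_{r>R}w_r\log^2r+\log^2M\Big(\sum_{q\le R,\ q\notin\mathcal P}m_qe^{-m_q}+\sum_{p\in\mathcal P}m_p'e^{-m_p'}(m_p-m_p')\Big).$$
The middle sum has $O(M^{2/3})$ terms, and the last is $\ll\sum_{r>R}w_r\log r$. The whole is $O(M^{1-\alpha/3}\log^3M)=o(M)$. Thus \eqref{epclt} holds as $t\to\infty$, with $\cL(t)$ and $M(t)$ in place of $\log O_n$ and $M_n$.

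\paragraph{Proof of part (a)} Observe that $M_n=M(n/T)$. For $\delta>0$ let $\mathcal J_\delta$ be the set of points $J_i\le\delta$, and $T_\delta$ their sum. Let $T'$ be a copy of $T$ independent of $(J_i)$. We claim that the total variation distance between $(\mathcal J_\delta,T)$ and $(\mathcal J_\delta,T')$ tends to $0$ with $\delta$.

Indeed, $T-T_\delta$ is independent of $\mathcal J_\delta$. So the distance is at most the mean distance between the law of $T-T_\delta$ and its shift by the difference of two independent copies of $T_\delta$. For $\delta<\delta_0$, the variable $T-T_\delta$ has $T-T_{\delta_0}$ as an independent summand. The law of the latter is absolutely continuous, except for an atom at $0$ whose mass vanishes as $\delta_0\to0$. Since $T_\delta\to0$ and translation is continuous in $L^1$, the claim follows.

Only finitely many $J_i$ exceed $\delta$. Deleting their boxes changes $\log O_n$ by $O_P(\log n)$ and $\cL(t)$ by $O_P(\log t)$, which is negligible. Given $(J_i)$, by \eqref{dens} the other counts can be replaced by independent Poisson variables with means $(n/T)J_i$, at a cost of at most $T_\delta/T+o(1)$ in total variation. By the claim, $T$ can then be replaced by $T'$ at a further cost which vanishes with $\delta$. Given $T'$, we are now in the independent model with $t=n/T'$. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{epclt}, jointly with $T$. Finally, $\Psi(x)\sim x\int_0^\infty(1-e^{-u^{-\beta}})\,{\rm d}u=c_\alpha x$ by the prime number theorem.

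\paragraph{Proof of part (b)} The Mellin transform of $1-e^{-u^{-\beta}}$ is $\Gamma(1-s/\beta)/s$ for $0<\Re s<\beta$. Hence, for $1<c<\beta$,
$$\Psi(x)=-\frac1{2\pi i}\int_{\Re s=c}\frac{\zeta'}{\zeta}(s)\,\Gamma(1-s/\beta)\,x^s\,\frac{{\rm d}s}s.$$
Moving the contour to $\Re s=-1/2$ gives, for $x\ge1$,
$$\Psi(x)=c_\alpha x-F(\log x)+O(1),\qquad F(u):=\sum_\rho\frac{\Gamma(1-\rho/\beta)}\rho\,e^{\rho u},$$
where $\rho$ runs over the nontrivial zeros of $\zeta$. The coefficients are nonzero, and they are $O(e^{-\pi|\Im\rho|/4})$ because $\beta<2$. So $F$ is holomorphic in a neighbourhood of the strip $|\Im u|\le1/2$. In this strip $|F(u)|\ll e^{\vartheta\Re u}$ for $\Re u\ge0$, where $\vartheta:=\sup\Re\rho$. If $\vartheta=1/2$, then $\Psi(x)-c_\alpha x=O(\sqrt x)$, and the centering may be replaced.

Conversely, suppose that both centerings work and that $\vartheta>1/2$. Fix $\vartheta_1\in(1/2,\vartheta)$. Then $\mmp\{|F(\log M_n)|>M_n^{\vartheta_1}\}\to0$. Given a large real $u$, choose $n$ with $|(\alpha/\beta)\log n-u|\le1$. The density of $\log M_n$ is bounded below on $[u-\frac14,u+\frac14]$, uniformly in $u$. So $|F(v)|\le e^{\vartheta_1v}$ for $v$ in a subset of this interval of measure at least $1/4$.

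In the upper half-disc with centre $u$ and radius $1/2$, this subset has harmonic measure at least an absolute constant $c_0\in(0,1)$ as seen from $u+i/4$. As $\log|F|$ is subharmonic,
$$|F(u+i/4)|\ll e^{\vartheta_2u},\qquad\vartheta_2:=c_0\vartheta_1+(1-c_0)\vartheta<\vartheta.$$
The Laplace transform
$$\int_0^\infty F(u+i/4)e^{-su}\,{\rm d}u=\sum_\rho\frac{\Gamma(1-\rho/\beta)e^{i\rho/4}}{\rho\,(s-\rho)}\qquad(\Re s>1)$$
therefore extends holomorphically to $\Re s>\vartheta_2$. But the right-hand side has a pole at every $\rho$, a contradiction. \qed

\section{Appendix}

Throughout, $X$ is a Poisson variable with mean $\lambda$, and $h$ is a sufficiently large integer.

\begin{lemma}\label{poi}
\begin{itemize}
\item[\rm(a)] $|\mmp\{d\mid X\}-1/d|\ll\lambda^{-1/2}$ and $\mmp\{d\mid X\}\ll d^{-1/2}$.
\item[\rm(b)] If $d\le h^{1/3}$, then $\mmp\{d\mid X\}\ge\mmp\{X\ge h\}/(2d)$.
\item[\rm(c)] If $r\ge\max(10\lambda,2h+2)$ is an integer, then $\mmp\{X\ge r\}\le3\cdot2^{-r}\,\mmp\{X>h\}$.
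\item[\rm(d)] With $z=h^{12}$, $\ \sum_{d>z}\big(\mmp\{d\mid X\}/\mmp\{X>h\}\big)^2\log^2d\ll z^{-1/3}$.
\item[\rm(e)] $\me\log^+X\le\mmp\{X>0\}\log(1+\lambda)$, and $\|\log^+X-\log\lambda\|_4\ll\lambda^{-1/2}$ for $\lambda\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f(r):=\mmp\{X=r\}$.

(a) The sums of a nonnegative unimodal sequence over two residue classes modulo $d$ differ by at most twice its maximum. Apply this to $f$, whose maximum is $O(\lambda^{-1/2})$, and to the restriction of $f$ to $r\ge d$, on which $f(r)\le r^re^{-r}/r!\le d^{-1/2}$.

(b) For $\lambda\ge h/2$ use (a). Otherwise $f$ decreases on $[h/2,\infty)$, so that $\mmp\{d\mid X\}\ge\mmp\{X\ge h/2+d\}/d$.

(c) We have $f(s+1)\le f(s)/5$ for $s\ge\lceil r/2\rceil$, and $f(\lceil r/2\rceil)\le\mmp\{X>h\}$.

(d) For $\lambda\le z/10$ use (c). Otherwise $\mmp\{X>h\}\ge1/2$, and (a) gives $\mmp\{d\mid X\}^2\ll d^{-2}+\lambda^{-1/2}\mmp\{d\mid X\}$. By the divisor bound, $\sum_{d\mid X}\log^2d\ll X^{1/6}$. So the sum is $\ll z^{-1}\log^2z+\lambda^{-1/3}$.

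(e) The first bound is Jensen's inequality, as $\me(X|X>0)\le1+\lambda$. For the second, $|\log^+X-\log\lambda|\le2|X-\lambda|/\lambda$ when $X\ge\lambda/2$, while $\mmp\{X<\lambda/2\}\le e^{-\lambda/8}$.
\end{proof}

The last lemma says that prime powers up to almost $\sqrt\lambda$ cannot cancel the fluctuations created by the small primes. Part (a) of Lemma \ref{poi} is not enough for this, since divisors larger than $\sqrt\lambda$ are involved. The use of exponential sums to pass this barrier goes back to Ramachandra's work \cite{Ram} on large prime factors in short intervals.

\begin{lemma}\label{arith}
Fix $\eta\in(0,1/20]$ and put $Q_0:=\sqrt\lambda/\log^{10}\lambda$. Let $g:=\sum_{q\le Q_0}c_q\Lambda(q)1\{q\mid X\}$, where $c_q\in[0,1]$, and $c_q=1$ for $q\le\lambda^\eta$. Then, uniformly in $(c_q)$,
$$\Var g\ge(\eta^2/2-o(1))\log^2\lambda,\qquad\lambda\to\infty.$$
\end{lemma}
\begin{proof}
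Let $x:=\lambda^\eta$ and $\varphi:=\sum_{p\le x}(1\{p\mid X\}-1/p)\log p$. By Lemma \ref{poi}(a), $\me\varphi\ll x\lambda^{-1/2}$ and $\Var\varphi\sim\frac12\log^2x$. In view of the Cauchy-Schwarz inequality and $\me g\ll\log\lambda$, it suffices to show that $\me g\varphi\ge(\frac12-o(1))\log^2x$.

For an integer $m\ge1$ put
$$U(m):=\sum_{p\le x}\big(\mmp\{pm\mid X\}-p^{-1}\mmp\{m\mid X\}\big)\log p.$$
If $q$ is a power of the prime $r$, then
$$\me\big(1\{q\mid X\}\varphi\big)=U(q)+1\{r\le x\}\big(\mmp\{q\mid X\}-\mmp\{rq\mid X\}\big)\log r.$$
The last term is nonnegative, and the primes $q=r\le x$ alone contribute $(\frac12+o(1))\log^2x$ to $\me g\varphi$ through it. It remains to prove that $\sum_{q\le Q_0}\Lambda(q)|U(q)|=o(1)$. This follows by dyadic decomposition once we show, for $1\le Q\le Q_0$, that
\begin{equation}\label{dyad}
Q^{-1}\sum_{Q<m\le2Q}|mU(m)|\ll\log^{-7/2}\lambda.
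\end{equation}

Write ${\rm e}(t):=e^{2\pi it}$ and $\omega(t):=\me\,{\rm e}(tX)=\exp(\lambda({\rm e}(t)-1))$. Fourier inversion gives
$$mU(m)=\sum_{p\le x}\frac{\log p}p\sum_{k\bmod pm,\ k\not\equiv0\,(p)}\omega\Big(\frac k{pm}\Big)+O(mxe^{-\lambda}).$$
Take $|k|\le pm/2$, and put $B:=2Q\lambda^{-1/2}\log\lambda\le2\log^{-9}\lambda$. Since $|\omega(t)|\le e^{-8\lambda t^2}$ for $|t|\le1/2$, the terms with $|k|/p>B$ are smaller than any power of $1/\lambda$. Let $\mathcal B$ be the set of the remaining fractions $b=k/p$, which are distinct, and let $a_b:=p^{-1}\log p$. Each $p$ gives at most $2pB$ fractions, so
$$\sum_{b\in\mathcal B}a_b\ll x,\qquad\sum_{b\in\mathcal B}a_b^2\ll B\log^2\lambda.$$
For these terms $|b/m|\le2\lambda^{-1/2}\log\lambda$, and Taylor's formula gives
$$mU(m)=U_0(m)+O(x\lambda^{-1/2}\log^3\lambda),\qquad U_0(m):=\sum_{b\in\mathcal B}a_b\,{\rm e}(\lambda b/m)\,e^{-2\pi^2\lambda b^2/m^2}.$$
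The set $\mathcal B$ is empty unless $B\ge1/x$, so we may assume that $Q\ge\sqrt\lambda/(2x\log\lambda)$.

Expand $\sum_{Q<m\le2Q}|U_0(m)|^2$. The diagonal contributes $\ll QB\log^2\lambda$. For $b\ne b'$ we have $x^{-2}\le|b-b'|\le2B$, and the phase $\lambda(b-b')/m$ has second derivative of order $\kappa:=\lambda|b-b'|Q^{-3}$ on $(Q,2Q]$. By van der Corput's second derivative test \cite[Theorem 2.2]{GK}, the exponential sum over any subinterval is
$$\ll Q\kappa^{1/2}+\kappa^{-1/2}\ll\lambda^{1/4}\log^{1/2}\lambda+x\lambda^{1/4}\ll x\lambda^{1/4}.$$
The Gaussian factor is monotone in $m$ and at most $1$, so partial summation removes it. Therefore
$$Q^{-1}\sum_{Q<m\le2Q}|U_0(m)|^2\ll B\log^2\lambda+x^3\lambda^{1/4}Q^{-1}\ll\log^{-7}\lambda+x^4\lambda^{-1/4}\log\lambda.$$
As $x^4\le\lambda^{1/5}$, the Cauchy-Schwarz inequality gives \eqref{dyad}.
\end{proof}

\end{document}
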